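\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\oY}{\overline Y}
\newcommand{\uY}{\underline Y}
\newcommand{\oF}{\overline F}
\newcommand{\uF}{\underline F}

\begin{document}

\title[Existence and uniqueness for quadratic GBSDEs]{Quadratic backward stochastic differential equations driven by $G$-Brownian motion: existence is equivalent to classical uniqueness}
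\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kobylanski's theorem solves a scalar backward stochastic differential equation (BSDE) with bounded terminal value whenever the generator is continuous and of quadratic growth. We determine what becomes of this theorem for equations driven by $G$-Brownian motion (GBSDEs). The generator is merely continuous in $z$ and one-sided Osgood in $y$; a further condition at infinity is imposed only if it has several components. We prove that the GBSDE has a unique and stable solution as soon as the classical BSDE with the same data has at most one solution under each extreme martingale measure of the $G$-expectation. No stability estimate is assumed, and the terminal value may be unbounded. Conversely, if $G$ is not linear, solvability for all bounded terminal values forces classical uniqueness. For a generator $h(y,z)\,d\langle B\rangle$, solvability is thus equivalent to uniqueness for the ordinary Brownian BSDE. In particular, Kobylanski's theorem fails in the $G$-framework: for $p\geq1$, the generator $\sin|z|^p$ admits a solution for every bounded terminal value if and only if $p\leq2$.
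\end{abstract}

\maketitle

\section{Introduction}

The theory of nonlinear backward stochastic differential equations (BSDEs)
\[
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\,ds-\int_t^TZ_s\,dW_s,\qquad 0\leq t\leq T,
\]
began with the theorem of Pardoux and Peng \cite{PP} on Lipschitz generators. It soon turned out that, for scalar equations, existence needs almost no regularity. Lepeltier and San Mart\'in \cite{LSM} treated continuous generators of linear growth, Kobylanski \cite{Kob} reached quadratic growth, and Briand and Hu \cite{BH06} allowed unbounded terminal values. All three proofs use monotone approximation. Uniqueness is a separate question, which has been answered under various structure conditions, such as local Lipschitz bounds \cite{Kob,HIM} or convexity \cite{BH08}.\\

Peng's $G$-expectation \cite{Peng} models uncertainty about volatility. By Denis et al.\ \cite{DHP}, it is the upper expectation over a non-dominated family of martingale measures, and its integrable random variables are quasi-continuous. Hu et al.\ \cite{HJPSa,HJPSb} solved the corresponding equations (GBSDEs)
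\begin{equation}\label{intro}
Y_t=\xi+\int_t^Tg(s,Y_s,Z_s)\,ds+\int_t^Th(s,Y_s,Z_s)\,d\langle B\rangle_s-\int_t^TZ_s\,dB_s-(K_T-K_t)
\end{equation}
for Lipschitz generators. Here $K$ is a decreasing $G$-martingale. The quadratic case was opened by Hu, Lin and Soumana Hima \cite{HLS}, for generators that are locally Lipschitz in $z$ and uniformly continuous in $(t,\omega)$, and for bounded terminal values that are uniform limits of cylinder functions. They left open the weakening of the uniform continuity. Hu, Tang and Wang \cite{HTW} treated convex generators with unbounded terminal values under the same continuity hypothesis, which is still in use \cite{LLZ}. Other classes of generators are studied in \cite{WZ,Zhao,LZ}.

These works share a pattern. A monotone limit of quasi-continuous functions need not be quasi-continuous, so the classical existence proof is not available. One takes instead a classical \emph{uniqueness} argument, turns it into an estimate that is uniform over all the measures, and deduces that some approximating sequence is Cauchy. Possama\"i and Zhou \cite{PZ} discuss the same obstacle for the second order BSDEs of Soner et al.\ \cite{STZ12}. Two questions remain. Does Kobylanski's existence theorem hold in the $G$-framework? If it does not, for which generators can (\ref{intro}) be solved?\\

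The main objective of this paper is to answer both questions. We consider generators of quadratic growth which are continuous in $(y,z)$ and satisfy a one-sided Osgood condition in $y$. For equations with a single scalar generator, as in \cite{HLS,HTW}, nothing more is assumed about the dependence on $z$. For several generators we need a condition at infinity, (Hs) below. We call an extreme point of the set of martingale measures a \emph{complete model}. Our results are the following.
\begin{enumerate}
\item If, for the given data, the classical BSDE has at most one solution in each complete model, then the GBSDE has a unique solution, and this solution is stable under approximation of the data (Theorem \ref{main}). The terminal value is any element of $L^1_G$ with exponential moments of all orders.
\item If $G$ is not linear, the GBSDE is solvable for all bounded terminal values \emph{if and only if} bounded classical solutions are unique in all complete models (Theorem \ref{equiv}). For a generator $h(y,z)\,d\langle B\rangle$ in dimension one, it suffices to test the Wiener measure (Theorem \ref{brown}).
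\item For $p>2$, the GBSDE with the bounded generator $\sin|z|^p$ has no solution for some bounded terminal value (Theorem \ref{example}). So Kobylanski's theorem is false in the $G$-framework, and the linear growth of the local Lipschitz constant cannot be replaced by any higher power.
\end{enumerate}
The first result converts classical uniqueness theorems into well-posedness theorems for GBSDEs. It gives the theorem of \cite{HLS} and the scalar theorem of \cite{HTW} without uniform continuity in $(t,\omega)$. In spirit it resembles the theorem of Yamada and Watanabe \cite{YW}; the lack of such a principle for forward equations in the $G$-framework was noted by Bai and Lin \cite{BL}.

Like Wang and Zheng \cite{WZ}, we enclose the unknown solution between an increasing and a decreasing sequence of solutions of simpler GBSDEs. In \cite{WZ}, uniform continuity in $z$ bounds the distance between the two sequences. Here no such bound is available, and we have to approach the decreasing limit $\oY$ by a classical subsolution in \emph{one} complete model. A weak limit of optimal measures does not provide it, because the integrands $Z$ may oscillate and concentrate. We therefore restart the optimization at a sequence of random times, and use a Lyapunov function to keep the subsolution below $\oY$. The randomness added in this construction disappears on passing to extreme points.\\

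This paper is organized as follows. Section 2 fixes the framework and the assumptions. Section 3 contains three lemmas on martingale measures and the a priori estimates. The approximating equations are solved in Section 4. In Section 5 we prove that uniqueness implies existence, and in Section 6 we prove the converse and give the counterexample.

\section{Preliminary}

\subsection{The $G$-framework}
Let $\Omega$ be the space of continuous paths $[0,T]\to\R^d$ starting from $0$, with canonical process $B$ and raw filtration $(\cF_t)$. Let $\Sigma$ be a nonempty compact convex set of symmetric matrices such that $\underline\sigma^2I\leq a\leq\overline\sigma^2I$ for $a\in\Sigma$, where $\underline\sigma>0$. Put $G(A)=\frac12\max_{a\in\Sigma}\operatorname{tr}(aA)$ and $|z|_a^2=z^\top az$. We denote by $\cP$ the set of all laws under which $B$ is a martingale with $d\langle B\rangle_t=a_t\,dt$ and $a_t\in\Sigma$. This set is convex and weakly compact, and
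\[
\E[X]=\sup_{P\in\cP}E^P[X]
\]
extends the $G$-expectation; see \cite{DHP} and \cite[Section 3]{DNS}. The capacity is $\sup_{P\in\cP}P(\cdot)$, and ``q.s.'' means outside a set of zero capacity.

The space $L^p_G$ is the completion of the bounded Lipschitz cylinder functions under $\E[|X|^p]^{1/p}$, and $\E_t$ is the conditional $G$-expectation. The spaces $M^p_G$, $\mathcal H^p_G$ and $\cS^p_G$ are the usual completions of simple, respectively cylindrical, processes \cite{HJPSa} under the norms
\[
\E\Big[\int_0^T|\eta_t|^pdt\Big]^{1/p},\qquad \E\Big[\Big(\int_0^T|\eta_t|^2dt\Big)^{p/2}\Big]^{1/p},\qquad \E\big[\sup_t|\eta_t|^p\big]^{1/p}.
\]
We always take $(\cF_t)$-predictable versions. A map from $\Omega$ to a Polish space is \emph{quasi-continuous} if it is continuous on closed sets whose complements have arbitrarily small capacity. We use the following standard facts \cite{DHP,Peng,STZ11}.
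\begin{itemize}
\item Quasi-continuity is preserved by continuous maps and by limits in capacity. The space $L^1_G$ consists of the quasi-continuous random variables that are uniformly integrable over $\cP$.
\item For $X\in L^1_G$, the map $P\mapsto E^P[X]$ is continuous on $\cP$, and $E^P[X|\cF_t]\leq\E_t[X]$ $P$-a.s. If $X_n\in L^1_G$ decreases to $0$ q.s., then $\E[X_n]\to0$.
\item Indefinite integrals of elements of $M^1_G$ against $dt$ or $d\langle B\rangle$, and of elements of $M^2_G$ against $dB$, belong to $\cS^1_G$. This space is stable under Lipschitz maps and running maxima, and its elements are quasi-continuous as maps into $C[0,T]$.
\end{itemize}

For processes with values in a separable Fr\'echet space, we say that $\eta^n\to\eta$ \emph{in capacity} if $\E[\int_0^T\operatorname{dist}(\eta^n_t,\eta_t)\wedge1\,dt]\to0$. A process is called \emph{regular} if it is such a limit of finite sums $\sum_i\eta^ie_i$, with bounded simple real processes $\eta^i$ and constant vectors $e_i$.

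\begin{lemma}\label{regular}
A continuous function of finitely many regular processes is regular, and depends continuously on them in capacity. A real regular process $\eta$ belongs to $M^p_G$ if $|\eta|^p$ is dominated by an element of $M^1_G$. A sequence that converges in capacity and is dominated by a convergent sequence of $M^1_G$ converges in the norm of $M^1_G$.
\end{lemma}

\begin{proof}
Each finite sum takes its values in a compact set. Hence a regular process takes its values in a compact set, except on a set whose $dt\otimes P$-measure is arbitrarily small, uniformly in $P$. A continuous map is uniformly continuous at the points of a compact set, which gives the first assertion. The others follow by truncation, since elements of $M^1_G$ are uniformly integrable over the measures $dt\otimes P$.
\end{proof}

\subsection{The formulation of GBSDEs}
Let $\cA$ be the finite-dimensional space of affine functions on $\Sigma$, with the supremum norm. We combine the two generators in (\ref{intro}) into the $\cA$-valued predictable function
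\[
F(t,\omega,y,z,a)=g(t,\omega,y,z)+\operatorname{tr}\big(h(t,\omega,y,z)\,a\big),
\]
and we omit $\omega$ from the notation. The equation becomes
\begin{equation}\label{gbsde}
Y_t=\xi+\int_t^TF(s,Y_s,Z_s,a_s)\,ds-\int_t^TZ_s\,dB_s-(K_T-K_t).
\end{equation}

\begin{assumption}\label{ass}
There are a process $\alpha\in M^1_G$ with $\alpha\geq1$ and constants $\beta\geq0$, $\gamma>0$ such that the following conditions hold.

\noindent{\bf(H0)} $\xi\in L^1_G$, $\E\big[\exp\big(\lambda(|\xi|+\int_0^T\alpha_t\,dt)\big)\big]<\infty$ for all $\lambda>0$, and
\[
|F(t,y,z,a)|\leq q(t,y,z,a):=\alpha_t+\beta|y|+\gamma|z|_a^2 .
\]
{\bf(Hc)} $F$ is continuous in $x=(y,z)$, $F(\cdot,x)\in M^1_G$ for each $x$, and for each $R$,
\[
\lim_{r\to0}\E\Big[\int_0^T\sup_{|x|,|x'|\leq R,\ |x-x'|\leq r}|F(t,x)-F(t,x')|\,dt\Big]=0 .
\]
{\bf(Hy)} There is a concave nondecreasing function $\rho$, positive on $(0,\infty)$, with $\rho(0)=0$ and $\int_{0+}dr/\rho(r)=\infty$, such that for $y\geq y'$,
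\[
F(t,y,z,a)-F(t,y',z,a)\leq(\alpha_t+|z|^2)\,\rho(y-y').
\]
{\bf(Hs)} There are $a_0\in\Sigma$ and a positive $\theta\in\cA$ such that $F^0(\cdot,a):=F(\cdot,a)-\theta(a)F(\cdot,a_0)$ is \emph{tame}: for each $\eta>0$ there is a constant $\Lambda_\eta$ with
\[
|F^0(t,y,z,a)-F^0(t,y,z',a)|\leq\eta\,(\alpha_t+\beta|y|+|z'|^2)+\Lambda_\eta|z-z'|^2 .
\]
\end{assumption}

\begin{remark}
By a partition of unity, (Hc) implies that $F$ is a regular process with values in $C(\R^{1+d};\cA)$. Given (H0), condition (Hc) holds whenever $F$ is jointly continuous in all its variables.

Condition (Hs) is no restriction if $F=\theta(a)f(t,y,z)$ with $\theta>0$. This covers a single generator against $dt$ or against $d\operatorname{tr}\langle B\rangle$. It also holds for arbitrary $g$ if $h$ is tame. Functions satisfying (H0) are tame if they are uniformly continuous, convex or concave in $z$, or if they have local Lipschitz constant $L(1+|z|+|z'|)$.
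\end{remark}

A process $Y$ is called \emph{admissible} if $\sup_t|Y_t|$ has exponential moments of all orders. This refers to $\E$ for GBSDEs, and to the given measure for classical equations.

\begin{definition}
A triple $(Y,Z,K)$ belongs to $\mathfrak G^p_G$ if $Y\in\cS^p_G$, $Z\in\mathcal H^p_G$, and $K$ is a decreasing $G$-martingale with $K_0=0$ and $K_T\in L^p_G$. A solution of (\ref{gbsde}) is a triple in $\mathfrak G^2_G$ that satisfies the equation q.s. It is admissible if $Y$ is.
\end{definition}

By Lemma \ref{regular} and the equation, $K\in\cS^1_G$ for every solution. The following is the only existence theorem for GBSDEs that we use.

\begin{theorem}[\cite{HJPSa,HJPSb}]\label{lip}
Suppose that $\xi\in L^p_G$ for all $p$, that $F$ is bounded and uniformly Lipschitz in $(y,z)$, and that $F(\cdot,y,z)\in M^1_G$ for all $(y,z)$. Then (\ref{gbsde}) has a unique solution, which belongs to $\mathfrak G^p_G$ for all $p$. In particular, $\E_\cdot[\xi]\in\cS^p_G$ for all $p$.
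\end{theorem}

We turn to the classical equations. Under a fixed measure we use the completed right-continuous filtration. A continuous adapted process $y$ is a \emph{subsolution}, \emph{supersolution} or \emph{classical solution} for $F$ if, for some predictable $z$ with $\int_0^T|z_t|^2dt<\infty$, the process
\[
y_t+\int_0^tF(s,y_s,z_s,a_s)\,ds-\int_0^tz_s\,dB_s
\]
is respectively nondecreasing, nonincreasing or constant. We use the same words on an interval $[\tau,T]$. A solution of (\ref{gbsde}) is a supersolution under every $P\in\cP$.

\begin{definition}
A \emph{complete model} is an extreme point of $\cP$.
\end{definition}

We recall the theorem of Jacod and Yor \cite[Theorem 11.2]{Jac}. On a filtered space, a law is extreme among the laws that make the continuous process $B$ a local martingale if and only if the initial $\sigma$-field is trivial and every martingale is, up to a constant, a stochastic integral against $B$. The constraint $a_t\in\Sigma$ is inherited by absolutely continuous measures. Hence this property characterizes the complete models. In such a model, a classical solution solves an ordinary BSDE driven by the Brownian motion $\int a^{-1/2}dB$.

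\section{Complete models and estimates for GBSDEs}

\subsection{Continuation and disintegration of models}
We shall take weak limits of stopping times, so we add them as coordinates. Let $\overline\Omega$ be the product of $\Omega$ with the compact space of nondecreasing sequences $(\tau_j)_{j\geq0}$ in $[0,T]$. Put $\cG^0_t=\sigma(B_{\cdot\wedge t},\ \tau_j\wedge t,\ j\geq0)$ and $\cG_t=\cG^0_{t+}$. Let $\cQ$ be the set of laws on $\overline\Omega$ under which $B$ is a $(\cG_t)$-martingale with law in $\cP$. The martingale property can be tested on continuous functions, so $\cQ$ is convex and weakly compact. The history up to $\tau_j$ is the continuous map
\[
H_j=(B_{\cdot\wedge\tau_j},\tau_0,\dots,\tau_j).
\]

\begin{lemma}\label{glue}
Let $Q_1,Q_2,\ldots\in\cQ$ give the same law to $H_j$.

\noindent{\rm(i)} If $(D_n)$ is a $\sigma(H_j)$-measurable partition, then $\sum_nQ_n(\cdot\cap D_n)\in\cQ$.

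\noindent{\rm(ii)} Suppose that $Q_n\to Q$. Let $X$ be a finite family of elements of $\cS^1_G$, let $\Gamma$ be a continuous functional of linear growth, and let $\varphi$ be bounded and Borel. Then the expectation of $\varphi(H_j)\Gamma(X,\tau_j,\tau_{j+1})$ under $Q_n$ converges to its expectation under $Q$.
\end{lemma}

\begin{proof}
(i) Split $B_t-B_s$ into $B_{t\wedge\tau_j}-B_{s\wedge\tau_j}$ and $B_{t\vee\tau_j}-B_{s\vee\tau_j}$, and multiply by a bounded $\cG^0_s$-measurable variable. The first product is a function of $H_j$, so its expectation is zero. The second has zero expectation on $D_n$ under $Q_n$, by optional sampling.

(ii) For continuous $\varphi$, use quasi-continuity and uniform integrability. In general, approximate $\varphi$ boundedly by continuous functions in $L^1$ of the fixed law of $H_j$.
\end{proof}

\begin{lemma}\label{cont}
Let $K\in\cS^1_G$ be a decreasing $G$-martingale. For all $Q\in\cQ$ and $j$, there is $Q'\in\cQ$ that gives the same law to $H_j$ and satisfies $K_T=K_{\tau_j}$ $Q'$-a.s. In particular, for all $P\in\cP$ and $t$, there is $P'\in\cP$ with $P'=P$ on $\cF_t$ and $K_T=K_t$ $P'$-a.s. Conversely, a decreasing process in $\cS^1_G$ with the latter property is a $G$-martingale.
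\end{lemma}

\begin{proof}
Fix $N$, and take a bounded Lipschitz cylinder function $X$ with $\E[|X-K_T|]\leq N^{-2}$. Let $t$ be a multiple of $T/N$. We have $\E_t[X](\omega)=\sup_{R\in\cP}E^R[X(\omega\otimes_t\cdot)]$, where $\otimes_t$ denotes concatenation. By uniform continuity, the supremum is attained up to $N^{-2}$ by an $\cF_t$-measurable choice $R_t(\omega)$ with countably many values. If $P$ is the law of $B$ under $Q$, then $P\otimes_tR_t\in\cP$, and $\E_t[K_T]=K_t$ gives
\[
E^{P\otimes_tR_t}[K_t-K_T]\leq3N^{-2}.
\]
Let $\tau^N$ be the first multiple of $T/N$ strictly after $\tau_j$, capped at $T$. Follow $Q$ up to $\tau^N$, continue with $R_{\tau^N}$, and set $\tau_i=T$ for $i>j$. This defines $Q_N\in\cQ$ with the required law of $H_j$. Since $K_t-K_T\geq0$, summation over $t$ yields $E^{Q_N}[K_{\tau^N}-K_T]\leq3/N$. The modulus of continuity of $K$ tends to $0$ in $L^1_G$, so $E^{Q_N}[K_{\tau_j}-K_T]\to0$. Any limit point of $(Q_N)$ can serve as $Q'$.

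For the converse, $K_t\geq\E_t[K_T]\geq E^{P'}[K_T|\cF_t]=K_t$ holds $P'$-a.s. Hence $K_t=\E_t[K_T]$ $P$-a.s.
\end{proof}

The next lemma removes the additional randomness.

\begin{lemma}\label{extreme}
Every $Q\in\cQ$ is a mixture $\int Q'\mu(dQ')$ of measures $Q'\in\cQ$ under which the law of $B$ is a complete model and all $\tau_j$ are stopping times of the augmented filtration of $B$. If $z$ is predictable and $E^Q\int_0^T|z_t|^2dt<\infty$, then a version of $\int z\,dB$ under $Q$ is also a version under $\mu$-almost every $Q'$.
\end{lemma}

\begin{proof}
By Choquet's theorem \cite{Phe}, $Q$ is a mixture of extreme points $Q'$ of $\cQ$. By the Jacod--Yor theorem, $\cG_0$ is $Q'$-trivial and all $Q'$-martingales are integrals against $B$. They are therefore continuous, and each process $\mathbf 1_{\{t\geq\tau_j\}}$ is predictable.

Suppose that $\tau_0,\dots,\tau_{j-1}$ are stopping times of the augmented filtration $\cF'$ of $B$. On $\{s<\tau_j\}$ we have $\tau_i\wedge s=s$ for $i\geq j$. By a monotone class argument, every predictable process then agrees on $(0,\tau_j]$ with an $\cF'$-predictable one. Let $\kappa$ be the process obtained in this way from $\mathbf 1_{\{t\geq\tau_j\}}$. Either $\tau_j=0$ a.s., or $\tau_j=\inf\{t>0:\kappa_t=1\}$ a.s. So $\tau_j$ is an $\cF'$-stopping time. By induction the two augmented filtrations coincide, and the law of $B$ is complete.

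For the last assertion, take elementary integrands for which the mean square errors of the integrands and of the integrals are summable under $Q$. They remain summable under $\mu$-almost every $Q'$.
\end{proof}

\subsection{A priori estimates for GBSDEs}
The two estimates below are variants of those in \cite{BH06,HTW}.

\begin{lemma}\label{energy}
Let $Q\in\cQ$, and let $V$ be a c\`adl\`ag adapted process such that the process $V-\int\zeta\,dB-\int(\alpha+\gamma|\zeta|_a^2)\,dt$ is nonincreasing. Then every moment of $\int_0^T|\zeta_t|^2dt$ is bounded in terms of $\gamma$, $\Sigma$ and the exponential moments of $\sup_t|V_t|+\int_0^T\alpha_t\,dt$.
\end{lemma}

\begin{proof}
The process $S=\exp(-4\gamma(V-\int\alpha\,dt))$ satisfies $dS\geq4\gamma^2S|\zeta|_a^2dt-4\gamma S\zeta\,dB$. Put $\Gamma=\int_0^TS|\zeta|_a^2dt$ and $S^*=\sup_tS_t$. The Burkholder--Davis--Gundy inequality gives $E[\Gamma^p]\leq C_pE[(S^*)^p]+C_pE[(S^*\Gamma)^{p/2}]$. After localization, this yields $E[\Gamma^p]\leq C'_pE[(S^*)^p]$. We conclude by H\"older's inequality, since $\int_0^T|\zeta|_a^2dt\leq\Gamma\sup_tS_t^{-1}$.
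\end{proof}

Fix a constant $M\geq0$, which will bound the perturbations of the terminal value. Set
\[
\Xi=\exp\Big(2\gamma e^{\beta T}\Big(|\xi|+M+\int_0^T\alpha_t\,dt\Big)\Big),\qquad\Theta_t=\frac1{2\gamma}\log\E_t[\Xi].
\]
By Theorem \ref{lip}, $\Theta$ is admissible and belongs to every $\cS^p_G$.

\begin{lemma}\label{bound}
Consider a generator bounded in absolute value by $q$, and a terminal value bounded in absolute value by $|\xi|+M$. An admissible classical solution under $P$ satisfies $e^{2\gamma|y_t|}\leq E^P[\Xi|\cF_t]$. An admissible solution of the GBSDE satisfies $|Y|\leq\Theta$. All moments of $\int_0^T|Z_t|^2dt$ and of $K_T$ are bounded uniformly over such solutions.
\end{lemma}

\begin{proof}
By the It\^o--Tanaka formula, $\exp\big(2\gamma(e^{\beta t}|y_t|+\int_0^te^{\beta s}\alpha_s\,ds)\big)$ is a submartingale. This proves the first claim. For the second, apply the first on $[t,T]$ under the measure $P'$ of Lemma \ref{cont}. Lemma \ref{energy}, with $\alpha+\beta\Theta$ in place of $\alpha$, bounds $Z$, and the equation then bounds $K_T$.
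\end{proof}

\begin{remark}\label{reduce}
Replace $y$ in $F$ by its projection onto $[-\Theta_t,\Theta_t]$. The new generator is still bounded by $q$. By Lemma \ref{bound}, the admissible solutions do not change, either for the GBSDE or for the classical equations. Moreover, Assumption \ref{ass} now holds with $\alpha+\beta\Theta$ in place of $\alpha$ and with $\beta=0$. When $\beta=0$, we may replace $\rho$ by a large multiple of $\rho(\cdot\wedge1)$, so that
\begin{equation}\label{rho}
\rho(r)\geq r\ \text{ on }[0,1],\qquad\rho\ \text{ is constant on }[1,\infty).
\end{equation}
\end{remark}

\section{The existence of solutions to approximating GBSDEs}

\subsection{Approximating generators}
Adding $1$ to $\alpha$, we assume from now on that $|F|\leq q-1$.

\begin{lemma}\label{approx}
There are regular $\cA$-valued generators with
\[
-q\leq\uF_n\leq\uF_{n+1}\leq F\leq\oF_{n+1}\leq\oF_n\leq q
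\]
which converge to $F$ in capacity as $C(\R^{1+d};\cA)$-valued processes. For each $n$, the functions $q-\oF_n$ and $q+\uF_n$ are bounded, uniformly Lipschitz in $x=(y,z)$, and zero when $|x|+\alpha_t+\int_0^t\alpha_s\,ds\geq n$.
\end{lemma}

\begin{proof}
Let $u=q-F\geq1$. Choose a mollification $v_n\geq1$ of $u$ in $x$ such that $e_n=\sup_{|x|\leq n}|v_n-u|$ has norm at most $2^{-n}$ in $M^1_G$. Set
\[
u_n=\Big(1\wedge\Big(n-|x|-\alpha_t-\int_0^t\alpha_s\,ds\Big)^+\Big)\,v_n\prod_{k\geq n}(1-e_k-e_{k+1})^+,\qquad\oF_n=q-u_n .
\]
Since $v_n\geq1$, we have $(1-e)^+v_n\leq(v_n-e)^+$ for $e\geq0$. Hence $0\leq u_n\leq u_{n+1}\leq u$. The product tends to $1$ in $M^1_G$, and the remaining properties follow from Lemma \ref{regular}. For $\uF_n$, start from $u=q+F$.
\end{proof}

\begin{remark}\label{perturb}
Let $F^n$ be regular generators with $|F^n|\leq q$ such that $\sup_{|x|\leq n}|F^n-F|$ has norm at most $2^{-n}$ in $M^1_G$. If we add this process to $e_n$, the construction gives in addition $\uF_n\leq F^n\leq\oF_n$.
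\end{remark}

The change of variable $X=\exp(2\gamma(Y+\int_0^\cdot\alpha_s\,ds))$ transforms $\oF_n$ into the generator
\begin{equation}\label{transf}
(X,\zeta)\longmapsto2\gamma X\big(\beta|y|-u_n(t,y,z,a)\big),\qquad y=\frac{\log X}{2\gamma}-\int_0^t\alpha_s\,ds,\quad z=\frac{\zeta}{2\gamma X}.
\end{equation}
If $\beta=0$, this vanishes unless $c_n<X<1/c_n$, where $c_n=e^{-2\gamma n}$, and its extension by zero is bounded and Lipschitz. The increasing change of variable $-\exp(-2\gamma(Y-\int_0^\cdot\alpha_s\,ds))$ does the same for $\uF_n$. The classical comparison theorem for Lipschitz generators therefore gives the following.

\begin{lemma}\label{comp}
Under a fixed measure, let $y$ be a subsolution and $y'$ a supersolution on $[\tau,T]$, both for $\oF_n$ or both for $\uF_n$. Suppose either that $\beta=0$ and $y,y'$ are admissible, or that $\alpha,y,y'$ are bounded. If $y_T\leq y'_T$ on an event known at time $\tau$, then $y\leq y'$ on this event. When $\beta=0$ and the generator is $\oF_n$, it suffices that the positive parts of $y$ and $y'$ be admissible.
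\end{lemma}

\subsection{The solutions of the approximating equations}
Until the end of Section \ref{sub}, we assume $\beta=0$ and (\ref{rho}). We also fix $\nu_n\in L^1_G$ with $0\leq\nu_n\leq M$ and $\nu_n\downarrow0$ q.s. One may take $\nu_n=0$, except in the proof of stability.

\begin{proposition}\label{solve}
The GBSDEs with data $(\xi+\nu_n,\oF_n)$ and $(\xi-\nu_n,\uF_n)$ have admissible solutions $(\oY^n,Z^n,K^n)$ and $(\uY^n,\underline Z^n,\underline K^n)$. If $Y$ is an admissible solution of a GBSDE whose data lie between these two, then $\uY^n\leq Y\leq\oY^n$. In particular,
\[
-\Theta\leq\uY^n\leq\uY^{n+1}\leq\oY^{n+1}\leq\oY^n\leq\Theta .
\]
\end{proposition}

\begin{proof}
By Theorem \ref{lip}, the transformed equation with generator (\ref{transf}) has a solution $(X,\zeta,k)$. Given $P$ and $t$, take $P'$ from Lemma \ref{cont} for $k$. By Tanaka's formula, $X\wedge c_n$ is a $P'$-supermartingale on $[t,T]$. Jensen's inequality gives
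\[
X_t\geq\big(\E_t[(X_T\wedge c_n)^{-1}]\big)^{-1}>0 .
\]
Thus $1/X$ and $\log X$ belong to every $\cS^p_G$, and we can invert the change of variable. The process $K^n=\int(2\gamma X)^{-1}dk$ belongs to $\cS^1_G$ by the equation, and has moments of all orders. It is constant wherever $k$ is, so it is a $G$-martingale by Lemma \ref{cont}. The lower equation is solved in the same way.

To obtain $Y_t\leq\oY^n_t$, apply Lemma \ref{comp} under a measure $P'$ for which the decreasing $G$-martingale of $Y$ is constant on $[t,T]$. To obtain $\uY^n_t\leq Y_t$, make $\underline K^n$ constant instead.
\end{proof}

We put $\oY=\inf_n\oY^n$ and $\uY=\sup_n\uY^n$.

Now let $P$ be a complete model. The same change of variable and the Pardoux--Peng theorem give admissible classical solutions $\overline y^n$ and $\underline y^n$ with the data of Proposition \ref{solve}. They are monotone in $n$. The next lemma is Kobylanski's monotone stability \cite{Kob,BH08}; we recall her proof because our filtration need not be Brownian.

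\begin{lemma}\label{classical}
The sequences $\overline y^n$ and $\underline y^n$ converge uniformly, $P$-a.s., to admissible classical solutions with data $(\xi,F)$. If there is only one such solution, then every subsolution $y$ on $[\tau,T]$ with $y^+$ admissible and $y_T\leq\xi$ satisfies $y\leq\lim_n\underline y^n$. Here $\xi$ need not be quasi-continuous.
\end{lemma}

\begin{proof}
By Lemmas \ref{energy} and \ref{bound}, the $\overline y^n$ are dominated by an admissible process, and their integrands $z^n$ satisfy uniform moment bounds. Let $z$ be a weak limit point of $(z^n)$ in $L^2(dt\otimes P)$, and let $\overline y=\lim\overline y^n$. For $k\geq n$, the drift of $D=\overline y^n-\overline y^k\geq0$ is bounded by $2\alpha+c(|z^n-z^k|_a^2+|z^n-z|_a^2+|z|_a^2)$, where $c=5\gamma$. Let $\frac12\psi''-2c\psi'=1$ and $\psi(0)=\psi'(0)=0$. It\^o's formula gives
\[
E^P\!\int_0^T(1+c\psi'(D))|z^n-z^k|_a^2dt\leq E^P[\psi(\nu_n)]+E^P\!\int_0^T\psi'(D)\big(2\alpha+c|z^n-z|_a^2+c|z|_a^2\big)dt .
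\]
Letting $k\to\infty$ along a subsequence and using weak lower semicontinuity, we get
\[
E^P\!\int_0^T|z^n-z|_a^2dt\leq E^P[\psi(\nu_n)]+E^P\!\int_0^T\psi'(\overline y^n-\overline y)\big(2\alpha+c|z|_a^2\big)dt\longrightarrow0 .
\]
Hence we can pass to the limit in the equation, uniformly in $t$. The same argument applies to $\underline y^n$. Finally, $y\leq\overline y^n$ by Lemma \ref{comp}, and under uniqueness the two limits agree.
\end{proof}

\section{Existence of solutions for general quadratic GBSDEs}

\subsection{A subsolution close to the upper limit}\label{sub}
In this subsection, $C$ denotes constants that depend only on $\gamma$, $\Sigma$, $\theta$ and $\rho(1)$. The first lemma produces a model in which $\oY$ stays close to $\oY^m$ for a while, and bounds its mean increment from below.

Fix $Q\in\cQ$, indices $j$ and $m$, and a number $\eps>0$. Write $\tau=\tau_j$ and $\sigma=\tau_{j+1}$, and let $E_\tau$ denote conditional expectation given $H_j$. For $t\geq\tau$ put
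\[
V_t=\oY^m_t-\eps,\qquad w_t=\alpha_t+|Z^m_t|^2,\qquad W_t=\int_\tau^tw_s\,ds,\qquad A_t=K^m_\tau-K^m_t ,
\]
and let
\[
b=\oY^m_\tau-\oY_\tau,\qquad\cE=b+E_\tau[W_\sigma].
\]
We also use $V$ and $w$ on all of $[0,T]$.

\begin{lemma}\label{stage}
There is $\eps_0\in(0,1)$, depending only on $\gamma$ and $\Sigma$, with the following property. Let $\eps\leq\eps_0$ and $\Lambda\geq1$, and let $\Psi$ be an $\cA$-valued process in $M^1_G$ such that
\begin{equation}\label{psi}
F(t,V_t,z,a)\leq\Psi_t(a)+\Lambda|z-Z^m_t|^2\qquad\text{for all }z\text{ and }a.
\end{equation}
Then there is $Q'\in\cQ$, giving the same law to $H_j$ as $Q$, such that $Q'$-a.s.\ on $\{b<\eps\}$,
\begin{gather}
\sup_{t\in[\tau,\sigma]}(\oY^m_t-\oY_t)\leq\eps,\qquad W_\sigma\leq\eps,\qquad A_\sigma\leq\eps,\label{s1}\\
E_\tau\big[\oY^m_\sigma-\oY_\sigma+A_\sigma+\eps\mathbf 1_{\{\sigma<T\}}\big]\leq C\cE,\label{s2}\\
E_\tau\Big[\oY_\sigma-\oY_\tau+\int_\tau^\sigma\Psi_t(a_t)\,dt\Big]\geq-C\big(\Lambda\eps+\rho(\eps)\big)\cE .\label{s3}
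\end{gather}
\end{lemma}

\begin{proof}
Let $n\geq m$, $D=\oY^m-\oY^n\geq0$ and $\hat Z=Z^m-Z^n$. By Lemma \ref{cont}, there is $Q_n\in\cQ$ with the given law of $H_j$ under which $K^n$ is constant after $\tau$. We modify the time coordinates under $Q_n$ so that
\[
\sigma=\inf\{t\geq\tau:\max(D_t,W_t,A_t)\geq\eps\}\wedge T,
\]
and $\tau_i=T$ for $i>j+1$. We first compute under $Q_n$, on the event $\{b<\eps\}$, where $D_\tau\leq b<\eps$. On $[\tau,\sigma]$ we have $0\leq D\leq\eps$ and
\[
dD=\big(\oF_n(t,\oY^n,Z^n,a)-\oF_m(t,\oY^m,Z^m,a)\big)dt+\hat Z\,dB-dA .
\]
The first coefficient is bounded by $C(w+|\hat Z|^2)$. Put $I=E_\tau\int_\tau^\sigma|\hat Z|^2dt$. Taking expectations gives
\[
E_\tau[D_\sigma+A_\sigma]\leq C(\cE+I).
\]
It\^o's formula for $D^2$ gives
\[
\underline\sigma^2I\leq2\eps E_\tau[D_\sigma+A_\sigma]+C\eps(\cE+I)\leq C\eps(\cE+I).
\]
For small $\eps_0$ we conclude that $I\leq C\eps\cE$. Since $D_\sigma+W_\sigma+A_\sigma\geq\eps$ on $\{\sigma<T\}$, it follows that
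\begin{equation}\label{pre2}
E_\tau\big[\oY^m_\sigma-\oY^n_\sigma+A_\sigma+\eps\mathbf 1_{\{\sigma<T\}}\big]\leq C\cE .
\end{equation}

Let $r_n(t)$ be the supremum of $(\oF_n-F)(t,y,z,a)$ over $|y-\oY^m_t|\leq1$, $|z-Z^m_t|^2\leq w_t$ and $a\in\Sigma$. Then $0\leq r_n\leq Cw$. Because $m$ is fixed, Lemmas \ref{regular} and \ref{approx} show that $r_n\to0$ in $M^1_G$. If $|z-Z^m_t|^2>w_t$, then $\oF_n-F\leq2q\leq C|z-Z^m_t|^2$. On $[\tau,\sigma]$ we have $V\leq\oY^n\leq V+\eps$, so (Hy) and (\ref{psi}) yield
\begin{align*}
\oF_n(t,\oY^n,Z^n,a)&\leq r_n+C|\hat Z|^2+F(t,V,Z^n,a)+\rho(\eps)(\alpha+|Z^n|^2)\\
&\leq r_n+\Psi(a)+C\Lambda|\hat Z|^2+2\rho(\eps)w .
\end{align*}
As $K^n$ is constant after $\tau$ and $\oY^n_\tau\geq\oY_\tau$, we obtain
\begin{equation}\label{pre3}
E_\tau\Big[\oY^n_\sigma-\oY_\tau+\int_\tau^\sigma\big(\Psi_t(a_t)+r_n(t)\big)dt\Big]\geq-C\big(\Lambda\eps+\rho(\eps)\big)\cE .
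\end{equation}

Let $Q'$ be a limit point of $(Q_n)$. For $m\leq k\leq n$, the inequalities (\ref{pre2}), (\ref{pre3}) and $\sup_{[\tau,\sigma]}(\oY^m-\oY^n)\leq\eps$ remain true with $\oY^k$ in place of $\oY^n$. The processes $\oY^m$, $\oY^k$, $K^m$, $\int w\,dt$ and $\int\Psi(a)\,dt$ belong to $\cS^1_G$; for the last one we use that $\Psi$ is affine in $a$. Multiply the inequalities by a bounded nonnegative function of $H_j$ that vanishes outside $\{b<\eps\}$, and take expectations. By Lemma \ref{glue}(ii) they pass to $Q'$, with $k$ fixed and without the term $r_n$. The pathwise bounds pass to $Q'$ in the same way. Letting $k\to\infty$ gives (\ref{s1})--(\ref{s3}).
\end{proof}

\begin{proposition}\label{key}
Let $Q_0\in\cQ$ and $\delta>0$. There are $Q\in\cQ$, giving the same law to $H_0$ as $Q_0$, and a subsolution $y$ for $F$ on $[\tau_0,T]$ under $Q$, with square integrable integrand, such that
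\[
y_{\tau_0}=\oY_{\tau_0}-\delta,\qquad y_t\leq\oY_t\quad\text{for all }t\in[\tau_0,T].
\]
In particular, $y^+$ is admissible and $y_T\leq\xi$.
\end{proposition}

\begin{proof}
We construct $Q$ and $y$ on the successive intervals $[\tau_j,\tau_{j+1}]$. The parameters of each stage depend on the size of the gap $\oY-y$ at its beginning.

\smallskip\noindent{\bf Step 1: the parameters.} Put $f=F(\cdot,a_0)$, so that $F=\theta f+F^0$. By (H0), there is $C_0$ such that $f(t,V,z)-f(t,V,Z^m)\leq C_0(w+|z-Z^m|^2)$. For $\ell\in\{1,\frac12,\frac14,\dots\}$, let $\kappa=16\overline\sigma^2/\ell$. Choose $\lambda\geq2C_0$ with $\lambda\min\theta-\Lambda_\ell\geq\kappa$, and set
\[
\Lambda=1+\lambda\max\theta+\Lambda_\ell,\qquad\eps=\eps(\ell)=c\min(\ell^3,\ell/\Lambda).
\]
Here $c\leq\eps_0$ is a small constant, fixed in Step 2. None of these numbers depends on $m$.

Given $m$, let $f^\lambda_t$ be the maximum over $z$ of $f(t,V_t,z)-\lambda|z-Z^m_t|^2$, and let $z^*$ be a predictable maximizer. Comparison with $z=Z^m$ shows that every maximizer satisfies $|z^*-Z^m|^2\leq w$. Hence $|f^\lambda|\leq Cw$. Define
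\[
\Psi_t(a)=\theta(a)f^\lambda_t+F^0(t,V_t,Z^m_t,a)+\ell w_t .
\]
Then $|\Psi|\leq Cw$, and $\Psi\in M^1_G$ by Lemma \ref{regular}. Condition (Hs) with $\eta=\ell$ gives both (\ref{psi}) and
\begin{equation}\label{gain}
F(t,V,z^*,a)\geq\Psi(a)-2\ell w+\kappa|z^*-Z^m|^2 .
\end{equation}

\smallskip\noindent{\bf Step 2: one stage.} Suppose that $Q_j\in\cQ$ and $y$ on $[\tau_0,\tau_j]$ have been constructed, that this part of $y$ is a function of $H_j$, and that $\Delta_j=\oY_{\tau_j}-y_{\tau_j}>0$. At the start, $\Delta_0=\delta$. Let $\ell_j$ be the dyadic number with $\ell_j\leq\Delta_j\wedge1<2\ell_j$. Let $m_j$ be the least $m\geq m_{j-1}$, with $m_{-1}=1$, such that
\[
\oY^m_{\tau_j}-\oY_{\tau_j}<\eps(\ell_j)\wedge2^{-j}.
\]
For each pair $(\ell,m)$, apply Lemma \ref{stage} with the parameters of Step 1. Glue the resulting measures along the events $\{\ell_j=\ell,\ m_j=m\}$, by Lemma \ref{glue}(i). This defines $Q_{j+1}$. We work on one such event and write $\Delta=\Delta_j$.

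On $[\tau,\sigma]$, let $N=\int_\tau^\cdot(z-Z^m)\,dB$, where $z=z^*$ until the first time $\sigma'$ at which $|N|=\ell/4$, and $z=Z^m$ afterwards. Note that $\alpha+|z|^2\leq4w$. We continue $y$ by
\[
dy=-\phi\,dt+z\,dB,\qquad\phi=F(t,V,z,a)-12\rho(\ell)w .
\]
Then $\oY_t-y_t=\Delta-N_t+R_t$, where
\[
R_t=b-(\oY^m_t-\oY_t)-A_t+\int_\tau^t\big(\phi_s-\oF_m(s,\oY^m_s,Z^m_s,a_s)\big)ds .
\]
The last integrand is bounded by $Cw$. By (\ref{s1}) and (\ref{s2}),
\begin{equation}\label{rest}
|R_t|\leq C\eps,\qquad E_\tau|R_\sigma|\leq C\cE .
\end{equation}
Fix $c$ so small that $(C+1)\eps\leq\ell/4$. Then both $\oY-y$ and $V-y$ stay in the interval $[\Delta-\ell/2,\Delta+\ell/2]$. In particular they are positive, and $\rho(V-y)\leq3\rho(\ell)$ by concavity and (\ref{rho}). Now (Hy) gives $\phi\leq F(t,y,z,a)$. So $y$ is a subsolution up to $\tau_{j+1}$, and $\Delta_{j+1}>0$.

The stochastic integrals used here are limits in probability of elementary integrals, which are functions of $H_{j+1}$. Thus $y$ on $[\tau_0,\tau_{j+1}]$ is a function of $H_{j+1}$. It keeps its properties under every measure in $\cQ$ that gives the same law to $H_{j+1}$.

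\smallskip\noindent{\bf Step 3: a Lyapunov function for the gap.} Put $X=\Delta_{j+1}-\Delta=R_\sigma-N_\sigma$ and $J=E_\tau\int_\tau^\sigma|z-Z^m|^2dt\leq\cE$. By (\ref{rest}),
\begin{equation}\label{second}
E_\tau[X^2]\leq2\overline\sigma^2J+C\eps\cE .
\end{equation}
Before $\sigma'$, (\ref{gain}) and (\ref{rho}) give $\phi\geq\Psi(a)+\kappa|z-Z^m|^2-14\rho(\ell)w$. After $\sigma'$ we have $\phi\geq\Psi(a)-Cw$. The conditional probability of $\{\sigma'<\sigma\}$ is at most $16\overline\sigma^2J/\ell^2$, and $W_\sigma\leq\eps$. Therefore (\ref{s3}) implies
\begin{equation}\label{first}
\begin{aligned}
E_\tau[X]&=E_\tau\Big[\oY_\sigma-\oY_\tau+\int_\tau^\sigma\phi_t\,dt\Big]\\
&\geq\kappa J-C\big(\Lambda\eps+\rho(\eps)+\rho(\ell)+\eps\ell^{-2}\big)\cE\ \geq\ \kappa J-C\rho(\ell)\cE .
\end{aligned}
\end{equation}

Let $\Phi(r)=\int_r^\infty(1-u)^+\rho(u)^{-1}du$. This function is nonnegative and nonincreasing, and $\Phi(0+)=\infty$. Concavity gives $\rho'(r)\leq\rho(r)/r$, hence $\Phi''(r)\leq1/(r\rho(r))\leq4/(\ell\rho(\ell))$ for a.e.\ $r\geq\ell/2$. Consequently
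\[
\Phi(\Delta+X)\leq\Phi(\Delta)-|\Phi'(\Delta)|\,X+\frac{2X^2}{\ell\rho(\ell)} .
\]
We insert (\ref{second}) and (\ref{first}), and use $|\Phi'(\Delta)|\leq1/\rho(\ell)$ and $\eps\leq\ell\rho(\ell)$. This gives
\[
E_\tau[\Phi(\Delta_{j+1})]\leq\Phi(\Delta)+C\cE+\Big(\frac{4\overline\sigma^2}{\ell\rho(\ell)}-\kappa|\Phi'(\Delta)|\Big)J .
\]
If $\ell\leq1/4$, then $|\Phi'(\Delta)|\geq1/(4\rho(\ell))$, and the last term is nonpositive by the choice of $\kappa$. If $\ell\geq1/2$, it is at most $C\cE$. Write $W^j=\int_{\tau_j}^{\tau_{j+1}}(\alpha_t+|Z^{m_j}_t|^2)\,dt$. Together with (\ref{s2}), we have proved that under $Q_{j+1}$,
\begin{equation}\label{lyap}
E\big[\Phi(\Delta_{j+1})+\eps(\ell_j)\mathbf 1_{\{\tau_{j+1}<T\}}\big]\leq E[\Phi(\Delta_j)]+C\big(2^{-j}+E[W^j]\big).
\end{equation}

\smallskip\noindent{\bf Step 4: the construction reaches $T$.} Let $Q$ be a limit point of $(Q_j)$. Each $H_j$ is continuous, so it has the same law under $Q$ as under $Q_j$. Thus all the stages, and (\ref{lyap}), are valid under $Q$.

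Consider the process equal to $\oY^{m_j}$ on $[\tau_j,\tau_{j+1})$ for $j<k$, and kept constant before $\tau_0$ and after $\tau_k$. It is bounded by $\sup_t\Theta_t$. Its jumps are downward, because $(m_j)$ is nondecreasing. Lemma \ref{energy} applies with a bound independent of $k$, and shows that $\sum_jE^Q[W^j]<\infty$. In particular $z$ is square integrable. Summing (\ref{lyap}), we find
\[
\sup_jE^Q[\Phi(\Delta_j)]<\infty,\qquad\sum_j\eps(\ell_j)\mathbf 1_{\{\tau_{j+1}<T\}}<\infty\quad Q\text{-a.s.}
\]
By Fatou's lemma, the first bound gives $\limsup_j\Delta_j>0$ a.s., so $\eps(\ell_j)$ does not tend to $0$. The second bound then forces $\tau_j=T$ for some $j$, almost surely.
\end{proof}

\subsection{Uniqueness implies existence}
We are now ready to state the main result.

\begin{theorem}\label{main}
Let Assumption \ref{ass} hold. Suppose that in every complete model $P$ there is at most one admissible classical solution $y^P$ with data $(\xi,F)$. Then:

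\noindent{\rm(i)} The GBSDE (\ref{gbsde}) has a unique admissible solution $(Y,Z,K)$.

\noindent{\rm(ii)} $Y_0$ is the maximum of $y^P_0$ over the complete models.

\noindent{\rm(iii)} Let $(Y^{(k)},Z^{(k)},K^{(k)})$ be admissible solutions with data $(\xi^k,F^k)$, where $F^k$ satisfies {\rm(Hc)}, $|F^k|\leq q$, and $|\xi^k-\xi|$ is bounded uniformly in $k$. Suppose that $\xi^k\to\xi$ and $F^k\to F$ in capacity, the latter as $C(\R^{1+d};\cA)$-valued processes. Then $(Y^{(k)},Z^{(k)},K^{(k)})\to(Y,Z,K)$ in $\cS^2_G\times\mathcal H^2_G\times\cS^2_G$.
\end{theorem}

\begin{proof}
By Remark \ref{reduce}, we may assume $\beta=0$ and (\ref{rho}). We claim that q.s.\ $\oY_t=\uY_t$ for all $t$.

Otherwise there are $P_0\in\cP$ and $\delta>0$ such that the set $\{t:\oY_t-\uY_t\geq2\delta\}$ is nonempty with positive probability. This set is closed, since $\oY-\uY$ is upper semicontinuous in $t$. Let $\tau$ be its first point, or $T$ if it is empty. Apply Proposition \ref{key} to the law $Q_0$ of $(B,\tau,T,T,\dots)$ under $P_0$. We obtain a subsolution $y$ with $y\leq\Theta$ and $y_T\leq\xi$, such that
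\[
y_{\tau_0}\geq\uY_{\tau_0}+\delta\qquad\text{with positive probability.}
\]
By Lemma \ref{extreme}, a subsolution with the same properties exists in some complete model. In that model, Lemmas \ref{classical} and \ref{comp} give $y\leq\lim_n\underline y^n\leq\uY$. This contradiction proves the claim.

(i) By Dini's theorem, $\sup_t(\oY^n_t-\uY^n_t)\in L^1_G$ decreases to $0$ q.s. Hence it tends to $0$ in $L^1_G$, and in every $L^p_G$ because of the bound $\Theta$. So $\oY^n$ and $\uY^n$ converge in every $\cS^p_G$ to the same admissible process $Y$.

For two admissible solutions with data as in Lemma \ref{bound}, apply It\^o's formula to $|Y^1-Y^2|^2$. The total variations of the drifts are bounded in $L^2$ by that lemma, so
\begin{equation}\label{zest}
\E\Big[\int_0^T|Z^1_t-Z^2_t|^2dt\Big]\leq C'\,\|Y^1-Y^2\|_{\cS^2_G},
\end{equation}
with $C'$ independent of the two solutions. Thus $Z^n$ converges to some $Z$ in $\mathcal H^2_G$. By Lemma \ref{regular}, $\oF_n(\cdot,\oY^n,Z^n)\to F(\cdot,Y,Z)$ in $M^1_G$. The equation shows that $K^n$ converges in $\cS^1_G$, and Lemma \ref{bound} improves this to $\cS^2_G$. The limit $K$ is a decreasing $G$-martingale, and $(Y,Z,K)$ solves (\ref{gbsde}). Any admissible solution lies between $\uY^n$ and $\oY^n$. Together with (\ref{zest}), this proves uniqueness.

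(ii) In each complete model, $y^P=\lim_n\underline y^n\leq Y$. By Lemma \ref{cont}, $\{P\in\cP:E^P[K_T]=0\}$ is a nonempty closed face of $\cP$. It contains an extreme point $P$, and $Y=y^P$ under this measure.

(iii) Take $M\geq\sup_k|\xi^k-\xi|$. Every subsequence has a further subsequence which satisfies $\E[|\xi^k-\xi|]\leq2^{-k}$ and the condition of Remark \ref{perturb}. Use the generators of that remark and $\nu_n=\sup_{k\geq n}|\xi^k-\xi|$. Then $\uY^k\leq Y^{(k)}\leq\oY^k$ by Proposition \ref{solve}, so $Y^{(k)}\to Y$. The other two components converge as in (i).
\end{proof}

\begin{corollary}\label{cor}
Under {\rm(H0)} and {\rm(Hc)}, the conclusions of Theorem \ref{main} hold in each of the following cases.

\noindent{\rm(a)} $\xi$ and $\alpha$ are bounded, and
\[
|F(t,y,z,a)-F(t,y',z',a)|\leq L|y-y'|+L(1+|z|+|z'|)|z-z'| .
\]
{\rm(b)} $\xi$ and $\alpha$ are bounded, $F$ is $C^1$ in $(y,z)$, $|\partial_zF|\leq L(1+|z|)$, and for every $\eta>0$ there is $L_\eta$ with $\partial_yF\leq L_\eta+\eta|z|^2$.

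\noindent{\rm(c)} $F$ is uniformly Lipschitz in $y$, and is either convex or concave in $z$.
\end{corollary}

\begin{proof}
Conditions (Hy) and (Hs) hold in each case. Classical uniqueness follows from the BMO linearization of \cite{HIM} in case (a), from the comparison theorem of \cite{Kob} in case (b), and from that of \cite{BH08} in case (c). These arguments use It\^o's formula and changes of measure, and do not require the filtration to be generated by the Brownian motion.
\end{proof}

Case (a) contains the main theorem of \cite{HLS}. It allows every bounded $\xi\in L^1_G$ and needs no uniform continuity in $(t,\omega)$. Case (c) removes the same hypothesis from the scalar theorem of \cite{HTW}.

\section{Necessity of classical uniqueness}

In this section $\Sigma$ has at least two points, that is, $G$ is not linear. The generator satisfies Assumption \ref{ass} with a constant $\alpha$, and $\beta$ may be positive. By Lemma \ref{bound}, admissible solutions with bounded terminal values are bounded. We call $F$ \emph{solvable} if (\ref{gbsde}) has an admissible solution for every bounded $\xi\in L^1_G$.

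\subsection{Existence implies uniqueness}
We first show that, seen from one complete model, the spaces $M^p_G$ impose no restriction.

\begin{lemma}\label{extend}
Let $P$ be a complete model and $p\in\{1,2\}$. Every predictable $\eta\in L^p(dt\otimes P)$ agrees $dt\otimes P$-a.e.\ with some $\tilde\eta\in M^p_G$ such that $\|\tilde\eta\|_{M^p_G}\leq8\|\eta\|_{L^p(dt\otimes P)}$. Every $X\in L^2(P)$ agrees $P$-a.s.\ with some $\tilde X\in L^2_G$ such that $\|\tilde X\|_{L^2_G}\leq C\|X\|_{L^2(P)}$, where $C$ depends only on $\Sigma$.
\end{lemma}

\begin{proof}
First let $\eta$ be a bounded simple process, $R_t=\int_0^t|\eta_s|^pds$ and $c=E^P[R_T]>0$. By completeness, $R_t\leq E^P[R_T|\cF_t]=c+\int_0^t\zeta\,dB$ for some $\zeta$. Approximate $\zeta$ by a bounded simple process $\zeta'$. Then
\[
N_t=\sup_{s\leq t}\Big(R_s-\int_0^s\zeta'\,dB\Big)
\]
belongs to $\cS^1_G$, and $P(N_T>2c)$ is as small as we wish. Let $\eta'=\eta\cdot\big(1\wedge(3-N/c)^+\big)\in M^p_G$. This process is arbitrarily close to $\eta$ in $L^p(dt\otimes P)$. If $\tau$ is the first time at which $N=3c$, capped at $T$, then q.s.
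\[
\int_0^T|\eta'_t|^pdt\leq R_\tau\leq3c+\int_0^\tau\zeta'\,dB .
\]
Hence $\|\eta'\|_{M^p_G}^p\leq3c$.

By density, for every $\eta$ there is $\eta'\in M^p_G$ with $\|\eta'\|_{M^p_G}\leq4\|\eta\|$ and $\|\eta-\eta'\|\leq\frac12\|\eta\|$, where the unmarked norms are those of $L^p(dt\otimes P)$. Iterating on the remainder and summing gives $\tilde\eta$. For the second assertion, write $X=E^P[X]+\int_0^T\eta\,dB$ and extend $\eta$.
\end{proof}

\begin{proposition}\label{nec}
Let $F$ be solvable and $P\in\cP$. Let $y$ be a bounded subsolution and $y'$ a bounded supersolution under $P$. Suppose that both are It\^o processes with integrable drifts and square integrable integrands. If $y_T\leq y'_T$, then $y\leq y'$.
\end{proposition}

\begin{proof}
By Lemma \ref{extreme} we may assume that $P$ is complete. Fix $t_0\in(0,T)$ and $\delta,\eta\in(0,1)$. We shall build one terminal value whose solution at time $t_0$ is nearly below $y'$ along one sequence of models, and nearly above $y$ along another. Both sequences will converge to $P$.

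\smallskip\noindent{\bf Step 1: barriers valid under every measure.} Write $dy'=-\phi(a)\,dt+z'\,dB$, where $\phi=F(t,y',z',\cdot)+k$ is $\cA$-valued and $k\geq0$ is scalar. By Lemma \ref{extend}, extend $\phi$ to $\tilde\phi\in M^1_G$ and $z'$ to $Z\in M^2_G$. The process $X=y'_0-\int\tilde\phi(a)\,dt+\int Z\,dB$ belongs to $\cS^1_G$ and equals $y'$ under $P$. Let $w=\alpha+|Z|^2$, and define $\Delta_t\in(0,\delta]$ by
\[
\int_{\Delta_t}^\delta\frac{dr}{\rho(r)}=\int_0^tw_s\,ds,\qquad\text{so that}\quad d\Delta=-w\rho(\Delta)\,dt .
\]
For $n\leq\infty$, with $\oF_\infty=F$, put
\[
V^n_t=\int_0^t\ \sup_{0\leq v\leq\Delta_s,\ a\in\Sigma}\big(\oF_n(s,X_s+v,Z_s,a)-\tilde\phi_s(a)-w_s\rho(\Delta_s)\big)^+ds .
\]
By Lemma \ref{regular}, $V^n\to V^\infty$ in $\cS^1_G$. By (Hy), $V^\infty=0$ under $P$. Let $M_0$ be a bound for $|y'|$, and let $\varsigma_n$ be the first time, capped at $T$, at which
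\[
\frac{V^n_t}{\Delta_t}+\sup_{s\leq t}(|X_s|-M_0)^++\frac t{2T}
\]
reaches $1$. This function of $t$ increases at rate at least $1/(2T)$, so $\varsigma_n$ depends continuously on the paths $(X,\Delta,V^n)$. Set $U^n=X+\Delta-V^n$ up to $\varsigma_n$, and continue by $dU^n=-(\alpha+\beta|U^n|)\,dt$.

Up to $\varsigma_n$ we have $0\leq U^n-X\leq\Delta$. Hence $U^n$ is a supersolution for $\oF_n$ under every measure in $\cP$. The processes $U^n$ are uniformly bounded and quasi-continuous, and $U^n\to U^\infty$ uniformly in $t$, in capacity. Under $P$ we have $\varsigma_\infty=T$ and $y'\leq U^\infty\leq y'+\delta$.

The symmetric construction gives subsolutions $L^n$ for $\uF_n$ with the same properties, and $y-\delta\leq L^\infty\leq y$ under $P$. Put $\xi=U^\infty_T$. Then $L^\infty_T\leq\xi$ $P$-a.s.

\smallskip\noindent{\bf Step 2: models that can be told apart at time $t_0$.} Take $a'\neq a''$ in $\Sigma$. For $l\geq1$, let $\delta_l=2^{-l}t_0$ and
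\[
r_l=\sup_{t\leq2\delta_l}\big|\langle B\rangle_t-a'(t\wedge\delta_l)-a''(t-\delta_l)^+\big| .
\]
These variables belong to $L^1_G$ and are $\cF_{t_0}$-measurable. If $l<l'$, then $r_{l'}=|a'-a''|\delta_{l'}$ on $\{r_l=0\}$. So the events $\{r_l=0\}$ are disjoint, and $P(r_l=0)\to0$.

The set $\cP_l$ of measures in $\cP$ carried by $\{r_l=0\}$ is a closed face of $\cP$. Every element of $\cP$ is a limit of elements of $\cP_l$ as $l\to\infty$: start with the prescribed volatility and run the given law after time $2\delta_l$. By the Krein--Milman theorem, for each $l_0$, $\cP$ is the closed convex hull of the complete models in $\bigcup_{l\geq l_0}\cP_l$. By Milman's converse \cite{Phe}, the extreme point $P$ lies in the closure of this set of complete models.

We can therefore choose inductively integers $l_k\uparrow\infty$ and $n_k\uparrow\infty$, complete models $P_k\in\cP_{l_k}$ with $P_k\to P$, and numbers $0<\eps_k<|a'-a''|\delta_{l_k}$, for $k\geq1$, such that
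\begin{gather*}
P(r_{l_k}\leq\eps_k)<\eta2^{-k},\qquad P_k(r_{l_i}\leq\eps_i)<\eta2^{-i}\quad(i<k),\\
\E\big[|U^{n_k}_T-\xi|\big]\leq2^{-k},\qquad\|(L^{n_k}_T-\xi)^+\|_{L^2(P_k)}\leq2^{-k}.
\end{gather*}
The second condition holds for $P_k$ close to $P$, by the portmanteau theorem and quasi-continuity. Let $\chi_k=(1-r_{l_k}/\eps_k)^+$, and let $D_k\in\cF_{t_0}$ be the event that $\chi_k=1$ and $\chi_i=0$ for all $i\neq k$. Under $P_k$ we have $\chi_k=1$ and $\chi_i=0$ for $i>k$. Hence $P_k(D_k)\geq1-\eta$.

\smallskip\noindent{\bf Step 3: the terminal value.} For even $k$, put $\zeta_k=U^{n_k}_T-\xi$. For odd $k$, let $\zeta_k$ be the extension of $(L^{n_k}_T-\xi)^+$ given by Lemma \ref{extend} for $P_k$. Then $\sum_k\E[|\zeta_k|]<\infty$. Let $\xi^*\in L^1_G$ be the variable $\xi+\sum_k\chi_k\zeta_k$, truncated at a common bound for all $|U^n|$ and $|L^n|$. By hypothesis, there is a bounded solution $(Y^*,Z^*,K^*)$ with terminal value $\xi^*$.

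Let $k$ be even. Then $\xi^*=U^{n_k}_T$ q.s.\ on $D_k$. Continue $P_k$ after $t_0$ so that $K^*$ is constant. Lemma \ref{comp} gives $Y^*_{t_0}\leq U^{n_k}_{t_0}$ $P_k$-a.s.\ on $D_k$.

Let $k$ be odd. Then $\xi^*\geq L^{n_k}_T$ $P_k$-a.s.\ on $D_k$. Since $Y^*$ is a supersolution under $P_k$, Lemma \ref{comp} gives $Y^*_{t_0}\geq L^{n_k}_{t_0}$ $P_k$-a.s.\ on $D_k$.

The variable $Y^*_{t_0}$ is quasi-continuous. We may therefore let $k\to\infty$ along each parity, and obtain
\[
E^P\big[(Y^*_{t_0}-U^\infty_{t_0})^+\wedge1\big]\leq\eta,\qquad E^P\big[(L^\infty_{t_0}-Y^*_{t_0})^+\wedge1\big]\leq\eta .
\]
Thus $E^P[(y_{t_0}-y'_{t_0}-2\delta)^+\wedge1]\leq2\eta$. As $\eta$, $\delta$ and $t_0$ are arbitrary, $y\leq y'$.
\end{proof}

\begin{theorem}\label{equiv}
Under the hypotheses of this section, the following are equivalent.

\noindent{\rm(a)} $F$ is solvable.

\noindent{\rm(b)} In every complete model, and for every bounded measurable terminal value, there is at most one bounded classical solution.

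\noindent{\rm(c)} For every bounded $\xi\in L^1_G$, (\ref{gbsde}) has a unique admissible solution. The process $Y$ is nondecreasing in $\xi$, and the solution is continuous in $\xi$ for bounded convergence in capacity.
\end{theorem}

\begin{proof}
Bounded classical solutions have square integrable integrands, by Lemma \ref{energy}. So Proposition \ref{nec} shows that (a) implies (b). Theorem \ref{main} shows that (b) implies (c). For the monotonicity, compare the solution for the smaller terminal value with the upper approximations for the larger one, as in Proposition \ref{solve}. Clearly (c) implies (a).
\end{proof}

\subsection{Deterministic generators}
From now on $d=1$, $\Sigma=[\underline\sigma^2,\overline\sigma^2]$ with $0<\underline\sigma<\overline\sigma$, and $F=a\,h(y,z)$ for a continuous function $h$ such that (H0) and (Hy) hold. Conditions (Hc) and (Hs) are then automatic. The equation reads
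\begin{equation}\label{det}
Y_t=\xi+\int_t^Th(Y_s,Z_s)\,d\langle B\rangle_s-\int_t^TZ_s\,dB_s-(K_T-K_t).
\end{equation}

\begin{theorem}\label{brown}
Equation (\ref{det}) has an admissible solution for every bounded $\xi\in L^1_G$ if and only if the ordinary BSDE with generator $h$, in the Brownian filtration on $[0,S]$ with $S=\overline\sigma^2T$, has at most one bounded solution for every bounded terminal value.
\end{theorem}

\begin{proof}
We compare the condition with (b) of Theorem \ref{equiv}. The model with constant variance $\overline\sigma^2$ is complete, so (b) implies Brownian uniqueness by scaling.

Suppose that (b) fails. Then there are two bounded classical solutions with the same terminal value, a time $t_0$ and constants $l>u$, such that the event $\{y_{t_0}>l>u>y'_{t_0}\}$ has positive probability. Condition on this event and use $\langle B\rangle-\langle B\rangle_{t_0}$ as a clock. Prolong both solutions up to $S$ by the same solution of $\dot y=-h(y,0)$. On some filtered space we obtain a Brownian motion $W$ and bounded solutions $(y,z)$, $(y',z')$ on $[0,S]$ with $y_S=y'_S$ and $y_0>l>u>y'_0$. It remains to pass to the filtration of $W$.

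For integrands $\zeta$ and $\zeta'$, let $L$ and $U$ be the minimal solutions of the forward equations
\[
dL=-h(L,\zeta)\,dt+\zeta\,dW,\quad L_0=l,\qquad dU=-h(U,\zeta')\,dt+\zeta'\,dW,\quad U_0=u .
\]
After subtraction of the stochastic integrals, these are pathwise ordinary differential equations of Carath\'eodory type with linear growth. Suppose that $\zeta,\zeta'$ have been chosen up to a stopping time $\tau$, with $L<y$ and $U>y'$ on $[0,\tau]$. If we continue with $(z,z')$, then by (Hy) all solutions satisfy $\min(y-L,\,U-y')\geq\Delta$ on $[\tau,S]$. Here $\Delta>0$ solves $\dot\Delta=-C(\alpha+|z|^2+|z'|^2)\rho(\Delta)$, starting from the smaller of the two gaps at $\tau$.

Approximate $(z,z')$ in $L^2$ by adapted step processes with rational values. Along a subsequence, almost surely, the integrands converge in $L^2(dt)$ and their integrals converge uniformly. By the Arzel\`a--Ascoli theorem, the corresponding solutions are relatively compact, and their limit points are solutions for $(z,z')$. So, at the $j$-th stage, we can choose step processes for which both gaps exceed $\Delta/2$ on $[\tau,S]$ with probability at least $1-2^{-j}$. We use them until a gap equals $\Delta/2$, and then start the next stage. By the Borel--Cantelli lemma, finitely many stages reach $S$. This gives piecewise constant rational integrands, with finitely many switching times, such that $L<y$ and $U>y'$ on $[0,S]$.

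Let $M_0$ bound $|y|$ and $|y'|$. We have $L\leq M_0$, $U\geq-M_0$ and $L_S<U_S$. Enumerate $\mathbb Q^2$ by the positive integers, and list the switching times in order, including $0$. Repeat each of them as many times as the number of the value chosen at that time, and complete the list by $S,S,\dots$ This is a sequence $(\tau_j)$ of stopping times, and $(L,U)$ is an adapted pathwise functional of $W$ and $(\tau_j)$. By Lemma \ref{extreme}, with $\Sigma=\{1\}$ and horizon $S$, the three inequalities also hold under a law for which all $\tau_j$ are stopping times of $W$.

Finally, if $U$ reaches a large constant level, continue it by $dU=-C(1+|U|)\,dt$, where $|h(y,0)|\leq C(1+|y|)$. Choose the level so that $U$ then stays above $M_0$. Modify $L$ symmetrically. We obtain a bounded Brownian subsolution and supersolution with $L_S\leq U_S$ and $L_0>U_0$. Truncate $y$ in $h$ at a large constant, as in Remark \ref{reduce}. By Lemmas \ref{classical} and \ref{comp}, the Brownian BSDE with terminal value $U_S$ has more than one bounded solution.
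\end{proof}

\begin{theorem}\label{example}
Let $p\geq1$ and $h(z)=\sin|z|^p$. If $p\leq2$, then (\ref{det}) has a unique solution for every bounded $\xi\in L^1_G$. If $p>2$, there is a bounded $\xi\in L^1_G$ for which (\ref{det}) has no solution in $\mathfrak G^2_G$.
\end{theorem}

\begin{proof}
Since $h$ is bounded, Lemma \ref{cont} shows that every solution with a bounded terminal value is bounded. The case $p\leq2$ is thus contained in Corollary \ref{cor}(a).

Let $p>2$. We construct a pair that violates the conclusion of Proposition \ref{nec}. Put $r=2(p-1)/(p-2)>2$, so that $r-2=2(r-1)/p$. For small $\eps>0$, set
\[
\psi(t,x)=\eps\Big(1-\frac tT-|x|^r\Big),\qquad b(x)=(1+\psi_x(x))^p-1\quad(|x|\leq1).
\]
Then $c\eps|x|^{r-1}\leq|b(x)|\leq1/3$, with $c>0$ independent of $\eps$. For $0<|x|\leq1$, let $k(x)$ be the least positive integer with $k(x)b(x)\in[\frac1{12},\frac5{12}]+\mathbb Z$. It exists because $0<|b|\leq1/3$, and $k\leq1/|b|$. Put $v(x)=(2\pi k(x))^{1/p}$ for these $x$, and $v=1$ elsewhere. For $0<|x|\leq1$ we have
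\begin{equation}\label{choice}
h(v)=0,\qquad h\big((1+\psi_x)v\big)=\sin(2\pi kb)\geq\frac12,\qquad v^2|\psi_{xx}|\leq C\eps^{1-2/p}.
\end{equation}
The last bound follows from the choice of $r$.

Let $\varphi$ be a homeomorphism from $\R$ onto $(\underline\sigma^2,\overline\sigma^2)$. A time change of a Brownian motion gives a continuous local martingale $X$ with $X_0=0$ and $d\langle X\rangle=v^2(X)\varphi(X)\,dt$, which spends no time at $0$. The martingale $B=\int v(X)^{-1}dX$ satisfies $d\langle B\rangle=\varphi(X)\,dt$. Hence its law belongs to $\cP$. Since $\varphi$ is invertible, $X$ is adapted to the filtration of $B$, and $dX=v(X)\,dB$.

Let $\tau$ be the first time at which $\psi(t,X_t)=0$. Then $\tau\leq T$, and $|X|\leq1$ up to $\tau$. Define
\[
y'_t=X_{t\wedge\tau},\qquad y_t=y'_t+\psi(t\wedge\tau,y'_t).
\]
By (\ref{choice}) and $h(0)=0$, the process $y'$ is a bounded classical solution. Before $\tau$, the integrand of $y$ is $z=(1+\psi_x)v(X)$, and its drift is bounded and satisfies a.e.
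\[
-\frac\eps T+\frac12\psi_{xx}v^2a_t\geq-\frac\eps T-C\eps^{1-2/p}\geq-\frac{\underline\sigma^2}2\geq-a_th(z_t),
\]
provided that $\eps$ is small. So $y$ is a bounded subsolution. We have $y_T=y'_T$ and $y_0=\eps>0=y'_0$. By Proposition \ref{nec}, the generator is not solvable.
\end{proof}

\begin{remark}
Condition (Hs) is not used in Proposition \ref{nec}. In Theorem \ref{main} it serves only to make $\Psi$ affine in $a$. We do not know whether (Hs) or (Hy) can be omitted from that theorem.
\end{remark}

\end{document}
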